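\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Kmu}{\mathsf{K}\mu}
\newcommand{\di}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\rs}{{\upharpoonright}}

\title{Lifting $\mu$: Kozen's Axioms at Higher Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

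\begin{document}
\maketitle

\begin{abstract}
We prove a completeness theorem for higher-order modal fixed point logic.
Kozen's axioms, read at all simple types, derive every valid implication from an existential or disjunctive higher-order formula to a formula of the modal $\mu$-calculus, without raising the order.
In particular, every $\mu$-calculus property of a tree generated by a recursion scheme has a finite proof by induction.
The disjunctive fragment is maximal: adding any $\mu$-calculus connective that is not itself disjunctive leaves no recursive axiomatisation.
\end{abstract}

\section{Introduction}

A proof by induction needs an invariant, and the invariant has to be written in the language at hand.
A completeness theorem for a fixed point logic therefore says that the logic can express the reasons for its own validities.
For the modal $\mu$-calculus this is Walukiewicz's theorem~\cite{Wal00} on the completeness of Kozen's axioms~\cite{Koz83}.
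The theorem has been reconstructed through automata~\cite{ESV18}, through tableaux~\cite{Tam26} and, by Afshari, Leigh and Men\'endez Turata~\cite{ALM25}, through illfounded and cyclic proofs.
It has been extended to coalgebraic and hybrid logics~\cite{ESV19,Hyb26}.
Behind all of this work lies a finiteness property.
Unfolding a formula produces only finitely many formulas, so an infinite argument must repeat itself, and the repetitions can be turned into inductions.

Higher-order fixed point logic~\cite{VV04} gives up that property.
Its fixed points range over operators on propositions, operators on those operators, and so on.
Unfolding now produces ever larger formulas, the finite model property fails, and the validities are not recursively enumerable.
Yet the logic contains one of the strongest decidability theorems in verification.
It can describe the tree generated by any higher-order recursion scheme, and by Ong's theorem~\cite{Ong06} the $\mu$-calculus properties of such a tree are decidable.
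Can those properties be \emph{proved} from the description, with nothing more than unfolding and induction?

We show that they can, and for a much larger class of descriptions.
Let $\Kmu_n$ be Kozen's system with its rules read at the types of order at most $n$.
Our main result, Theorem~\ref{completeness}, is that $\Kmu_n$ proves every valid sequent $\alpha\Rightarrow\beta$ in which $\alpha$ is a \emph{clash-free} sentence of order at most $n$ and $\beta$ is a formula of the modal $\mu$-calculus.
Clash-freeness restricts the interaction of conjunctions with boxes.
It places no restriction on types or on the alternation of fixed points.
Every formula of the modal $\mu$-calculus is clash-free, as is every existential and every disjunctive higher-order sentence.
The last class cannot be enlarged by a further connective.
Theorem~\ref{maximal} shows that a connective definable in the $\mu$-calculus is either disjunctive already or destroys recursive axiomatisability at order~$1$.

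The difficulty is to find the invariants.
A semantic argument would show that a higher-order term preserves every ordinal approximation of $\beta$, by induction on those approximations.
Kozen's system has no ordinals and no quantifiers, so it cannot state that a function has such a property.
We replace the ordinals by a definable closure operator that satisfies a form of L\"ob's rule.
The main step, Lemma~\ref{loeb}, derives the rule at one order from the rule at the order below, much as Gentzen's jump lifts transfinite induction.
The closed elements then form a Kripke frame over which a logical relation has definable greatest elements.
These are the required invariants.

The reader familiar with higher-order model checking will recognise the finite semantics of Section~\ref{s-automata}.
For greatest fixed points it is, in essence, the model of Grellois and Melli\`es~\cite{GM15} and of Salvati and Walukiewicz~\cite{SW15}, which goes back to the type system of Kobayashi and Ong~\cite{KO09}.
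Those works prove it correct for trees, and we claim no novelty for the decidability that follows.
Our contribution is to prove it sound wherever the induction rules hold, including the term model of $\Kmu_n$.
Kripke relations with a L\"ob rule are familiar from guarded recursion~\cite{Nak00}, and the lifting of adjoints to higher types from abstract interpretation~\cite{Abr90}.
On the side of proofs, the closest work is the cyclic calculus of Kori, Tsukada and Kobayashi~\cite{KTK21} for higher-order fixed point logic with arithmetic, where a restricted completeness theorem is proved for an infinitary variant.
We know of no earlier completeness theorem for a finitary modal calculus that covers all orders.
Walukiewicz's theorem is used in our proof and is not reproved.

\subsection*{Outline of paper}
Section~\ref{s-syntax} defines the logic, the calculus and the fragments.
Section~\ref{s-saturation} constructs the closure operators.
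Section~\ref{s-automata} uses them to turn a calculation in the finite semantics into an inductive proof.
Section~\ref{s-completeness} proves completeness and maximality.

\section{Higher-Order $\mu$-Calculus: Syntax and Semantics}\label{s-syntax}

\emph{Types} are generated by $A::=o\mid A\to A$.
The order of $o$ is $0$, and the order of $A\to B$ is $\max(\operatorname{ord}A+1,\operatorname{ord}B)$.
Fix an infinite set of \emph{actions}.
\emph{Terms} are built from typed variables, negated variables $\lnot x$ of type $o$, and the constants
\[
\bot,\top:o,\qquad \vee,\wedge:o\to o\to o,\qquad \di a,[a]:o\to o,
\]
by application and the binders $\lambda x.t$, $\mu x.t$ and $\nu x.t$.
In each binder $\lnot x$ must not occur free in $t$.
In the last two, $x$, $t$ and the resulting term have the same type.
The letter $\sigma$ ranges over $\mu$ and $\nu$.

The \emph{order of a term} is the greatest order of a variable in it, free or bound.
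A term of order at most $n$ has a type of order at most $n+1$.
A \emph{formula} is a term of type $o$.
It is a \emph{sentence} if its free variables, called \emph{atoms}, have type $o$.
Formulas of the modal $\mu$-calculus are called \emph{ordinary}, and $\gamma^\bot$ is the De Morgan negation of an ordinary formula $\gamma$.

In a Kripke model, $o$ denotes the lattice of sets of points and $A\to B$ the lattice of monotone functions, ordered pointwise.
The binders $\mu$ and $\nu$ denote least and greatest fixed points.
Validity of sequents is defined as usual.

\subsection{Finitary proofs}

For terms $s,t$ of the same type, $s\sqsubseteq t$ stands for a sequent $s\vec x\Rightarrow t\vec x$ of formulas, where the variables $\vec x$ are distinct and not free in $s$ or $t$.

\begin{definition}
The calculus $\Kmu_n$ operates on sequents of formulas of order at most $n$.
It has the usual sequent rules of classical polymodal $\mathsf K$ with cut, and the axioms $\gamma,\gamma^\bot\Rightarrow{}$ and ${}\Rightarrow\gamma^\bot,\gamma$ for ordinary $\gamma$.
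It has the axiom $s\sqsubseteq t$ whenever $s$ and $t$ are $\beta\eta$-equal, and whenever $\{s,t\}=\{\sigma x.r,\ r[\sigma x.r/x]\}$.
Its remaining rules are monotonicity and Park's two induction rules:
\[
\frac{s\sqsubseteq s'\qquad t\sqsubseteq t'}{st\sqsubseteq s't'}
\qquad\qquad
\frac{t[s/x]\sqsubseteq s}{\mu x.t\sqsubseteq s}
\qquad\qquad
\frac{s\sqsubseteq t[s/x]}{s\sqsubseteq\nu x.t}
\]
\end{definition}

The calculus is sound, and its rules for ordinary formulas are those of Kozen's system.

\begin{theorem}[Walukiewicz~\cite{Wal00}]\label{wal}
Every valid sequent of ordinary formulas is provable in $\Kmu_0$.
\end{theorem}

\subsection{Three fragments}

Let $\Sigma$ be a finite ranked alphabet, a symbol of rank $m$ having type $o^m\to o$.
A \emph{$\Sigma$-term} is built from variables and symbols of $\Sigma$ by application and the three binders.
A closed $\Sigma$-term of type $o$ is a \emph{scheme}.
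A \emph{tree} is a finite or infinite $\Sigma$-tree that may have undefined leaves, written $\Omega$.
Trees form a complete partial order with least element $\Omega$.
The tree $T(t)$ of a scheme $t$ is its value in the hierarchy of continuous functions over this order, with both $\mu$ and $\nu$ read as least fixed points.
Equivalently, $T(t)$ is the B\"ohm tree obtained by unfolding and $\beta$-reduction.
Schemes without $\mu$ are the usual recursion schemes, written as $\lambda Y$-terms.

We use the expanded cover modality of~\cite{ALM25} in the form
\[
\nabla_a(x_1,\dots,x_m;y):=\di ax_1\wedge\dots\wedge\di ax_m\wedge[a](x_1\vee\dots\vee x_m\vee y).
\]
The case $m=0$ is $[a]y$.
We write $\nabla_a\{x_1,\dots,x_m\}$ when $y=\bot$.
A \emph{modal alphabet} consists of $\bot$, $\vee$, $\wedge$, a unary symbol $\varepsilon$ standing for $\lambda x.x$, and finitely many atoms, diamonds $\di a$ and covers $\nabla_a$.
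Nodes labelled by diamonds and covers are \emph{modal}.
A node $v$ is \emph{exposed} at a node $u$ if there is a descending path from $u$ to $v$, possibly of length $0$, on which no node before $v$ is modal.

\begin{definition}[Clash-free sentence]
A \emph{clash} in a tree is a $\wedge$-node such that, for some action $a$, an $a$-cover is exposed at one child and an $a$-cover or $a$-diamond at the other.
A \emph{clash-free sentence} is a sentence $t[\vec\gamma/\vec p]$, where $t$ is a scheme over a modal alphabet with atoms $\vec p$, the tree $T(t)$ has no clash, and the formulas $\vec\gamma$ are ordinary.
\end{definition}

The formulas $\vec\gamma$ are unrestricted, so every ordinary formula is clash-free.
There are two further syntactic classes.
A sentence is \emph{existential} if it has the above form for a scheme without covers.
Conjunction may then be used freely.
A sentence is \emph{disjunctive} if it arises from a scheme by reading each symbol as one of the \emph{basic connectives}
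\[
\gamma,\qquad x\vee y,\qquad \gamma\wedge x,\qquad \bigwedge_{a\in B}\nabla_a(\vec x_a;y_a),
\]
where $\gamma$ is a fixed ordinary formula and $B$ a finite set of actions.
Expanding these connectives in a tree creates no clash, so disjunctive sentences are clash-free.

\begin{example}
The disjunctive sentence $\bigl(\nu f.\lambda x.\,\nabla_a\{x\}\wedge\nabla_b\{f(\nabla_a\{x\})\}\bigr)([a]\bot)$ has order~$1$.
It says that all maximal $b$-paths are infinite and that, after $j$ steps along one, all maximal $a$-paths have length $j+1$.
It has no finite model.
Among its ordinary consequences is $\nu y.\,(\mu z.[a]z)\wedge[b]y$.
\end{example}

We need the disjunctive normal form of ordinary formulas as a system of equations.
For a finite set $V$ of atoms and $U\subseteq V$, let $\chi_U$ be the conjunction of literals saying that the true atoms of $V$ are those in $U$.

\begin{theorem}[Janin and Walukiewicz~\cite{JW95}]\label{jw}
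Let $\gamma$ be ordinary, with atoms and actions in the finite sets $V$ and $\Act$.
One can compute finite sets $I\subseteq Q$ and, for each $q\in Q$, a priority $\pr(q)\in\{2,\dots,d\}$, a set $\val(q)\subseteq V$ and families $\Delta_a(q)$ of subsets of $Q$, with the following property.
Put
\[
\Psi(z)_q=\chi_{\val(q)}\wedge\bigwedge_{a\in\Act}\nabla_a\Bigl\{\,\bigvee_{r\in R}(z_{\pr(r)})_r\Bigm|R\in\Delta_a(q)\Bigr\},
\qquad
\psi=\tau_dz_d\cdots\tau_2z_2.\,\Psi(z),
\]
where each $z_c$ is a $Q$-tuple of variables and $\tau_c$ is $\nu$ for even $c$ and $\mu$ for odd $c$.
Then $\gamma$ is equivalent to $\bigvee_{q\in I}\psi_q$, and every $\psi_q$ is satisfiable.
\end{theorem}

To reach this form, take as states the transitions of a $\mu$-automaton for $\gamma$ and discard the unsatisfiable ones.
Every $R\in\Delta_a(q)$ is then non-empty.
We also use the usual game for $\psi_q$.
At a point with state $q$, the valuation must be $\val(q)$.
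Eve labels every $a$-successor with one or more states from $\bigcup\Delta_a(q)$, using some member of each $R\in\Delta_a(q)$.
Adam chooses a successor and one of its labels.
Eve wins an infinite play if the greatest priority seen infinitely often is even.

\section{Saturation}\label{s-saturation}

Fix $n$.
A \emph{Park structure} $D$ will be one of two things: the hierarchy of monotone functions over a complete lattice, or the \emph{term model} of $\Kmu_n$.
In the latter, $D_A$ consists of the terms of type $A$ and order at most $n$, possibly open, ordered by provability of $\sqsubseteq$ and taken modulo the induced equivalence.
We use only the following common properties.
\begin{enumerate}
\item Each $D_A$ with $\operatorname{ord}A\le n+1$ is a bounded lattice. Application is monotone, and the order and lattice operations on functions are pointwise.
\item An expression built from elements of $D$ by application, lattice operations and binders of order at most $n$ denotes an element of $D$. Maps given in this way are called \emph{definable}.
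\item The binders $\mu$ and $\nu$ yield least prefixed points and greatest postfixed points.
\end{enumerate}
In the term model the order is pointwise because the available arguments include a fresh variable.
We use finite products freely.
Functions on products are curried, functions into products are tuples, and fixed points on products are given by Beki\'c's formulas.

Fix a finite set $Q$ and put $L=D_o^Q$.
Fix a set $C=\{0,\dots,d\}$ of \emph{colours}, of which some non-zero ones are called \emph{good}.
Let $\sigma_c$ be $\nu$ if $c$ is good and $\mu$ otherwise.
Finally, fix a definable $F\colon L^C\to L$ and put
\begin{equation}\label{e-P}
P=\sigma_dz_d\cdots\sigma_0z_0.\,F(z_0,\dots,z_d).
\end{equation}

\subsection{Saturated tuples}

Colours act on any tuple $x$ indexed by $C$, by $(c\cdot x)_b=x_{\max(b,c)}$.
We call $x$ \emph{$c$-stable} if $c\cdot x=x$, that is, if $x_0=\dots=x_c$.
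The tuple with $u$ at colour $c$ and $\bot$ elsewhere is written $[c\mapsto u]$.
It is $b$-stable for every $b<c$.

Define lattices
\[
E_0=\{\bot\},\qquad N_k=E_k\to L,\qquad E_{k+1}=N_k^C,
\]
with function spaces taken in $D$.
Thus $N_0=L$, and $N_k$ has order $k$.
As in Scott's inverse limit construction, there are maps $\iota\colon E_k\to E_{k+1}$ and $\pi\colon E_{k+1}\to E_k$.
For $k=0$ both have value $\bot$.
For $k>0$ they are given by $(\iota x)_c=x_c\circ\pi$ and $(\pi x)_c=x_c\circ\iota$.
They preserve finite joins, commute with the action of colours, and satisfy $\pi\iota=\mathrm{id}$ and $\iota\pi\le\mathrm{id}$.

For $k\ge1$, $x\in E_k$ and $Z\in E_{k+1}$, define $|x|\in L^C$ and $Z*x\in E_k$ by
\[
|x|_c=x_c(\bot),\qquad (Z*x)_c=\lambda y.\,Z_c(c\cdot x\vee\iota y),
\]
where $y$ ranges over $E_{k-1}$.
Note that $b\cdot(Z*x)=(b\cdot Z)*(b\cdot x)$.

Informally, $x$ is a stock of functions, and $x_c$ may be called when the greatest colour seen so far is $c$.
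The value $Z_0(x)$ bounds everything that can be built from this stock.
The next definition asks that the bound be closed under calls, under substitution, and under recursion through a good colour.

\begin{definition}[Saturation]
Let $k\ge1$.
A tuple $Z\in E_{k+1}$ is \emph{saturated} if the following hold for every colour $b$ and every $x\in E_k$.
\begin{itemize}
\item[(S1)] $x_0(\pi x)\vee F(|x|)\le Z_b(x)$.
\item[(S2)] $Z_b((b\cdot Z)*x)\le Z_b(x)$.
\item[(S3)] If $c\le b$ is good, $x$ is $c$-stable and $u\in N_{k-1}$, then
\[
u\le\lambda y.\,Z_b(x\vee[c\mapsto u]\vee\iota y)\quad\text{implies}\quad u\le\lambda y.\,Z_b(x\vee\iota y).
\]
\end{itemize}
A function $Y\in N_k$ is identified with the constant tuple $(Y,\dots,Y)\in E_{k+1}$.
\end{definition}

The conditions at colour $b$ mention only the components $Z_b,\dots,Z_d$.

\begin{lemma}\label{basic}
Let $Z\in E_{k+1}$ be saturated.
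\begin{enumerate}
\item Each $c\cdot Z$ is saturated.
\item The map $x\mapsto Z*x$ is a closure operator on $E_k$.
\item For $x\in E_k$, the tuple $Z^x$ given by $Z^x_b(x')=Z_b(b\cdot x\vee x')$ is saturated, and $Z\vee\iota x\le Z^x$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The conditions on $c\cdot Z$ at colour $b$ are among those on $Z$ at colour $\max(b,c)$.

2. By (S1), $x_c(y)\le Z_c(c\cdot x\vee\iota y)$, so $x\le Z*x$.
The same holds for $c\cdot Z$, whence
\[
c\cdot(Z*x)\vee\iota y\le(c\cdot Z)*(c\cdot x\vee\iota y).
\]
Applying $Z_c$ and (S2) gives $Z*(Z*x)\le Z*x$.

3. Clearly $Z\le Z^x$, which gives (S1).
Also $(\iota x)_b(x')=x_b(\pi x')\le Z_b(b\cdot x\vee x')$ by (S1).
For (S2), observe that $(b\cdot Z^x)*x'=(b\cdot Z)*(b\cdot x\vee x')$ and that this element lies above $b\cdot x$.
For (S3), observe that $b\cdot x$ is $c$-stable for all $c\le b$.
Both conditions thus follow from those for $Z$ at the argument $b\cdot x\vee x'$.
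\end{proof}

\begin{lemma}\label{closure}
For $1\le k\le n$, every $g\in E_{k+1}$ lies below a least saturated tuple $\cl(g)$, and the map $\cl$ is definable.
\end{lemma}
\begin{proof}
Put $U_{b,c}(Z,x)=\nu u.\,\lambda y.\,Z_b(x\vee[c\mapsto u]\vee\iota y)$.
Condition (S3) for $b,c$ says that $U_{b,c}(Z,x)(y)\le Z_b(x\vee\iota y)$ for all $y$ and all $c$-stable $x$.
Let $x^{(c)}$ be the greatest $c$-stable tuple below $x$, obtained by replacing $x_0,\dots,x_c$ by their meet.
The condition is equivalent to
\[
U_{b,c}(Z,x^{(c)})(\pi x)\le Z_b(x)\quad\text{for all }x.
\]
In one direction use $x^{(c)}\vee\iota\pi x\le x$.
In the other, substitute $x\vee\iota y$ for $x$.
All three conditions now bound $Z_b(x)$ from below by a definable, hence monotone, function of $Z$ and $x$.
So there is a definable $\Theta$ such that $Z$ is saturated iff $\Theta(Z)\le Z$.
Take $\cl(g)=\mu Z.\,g\vee\Theta(Z)$, a fixed point of order $k$.
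\end{proof}

\subsection{From one order to the next}

We seek a saturated function in $N_{n+1}$ whose value at $\bot$ is at most $P$.
At order $1$ it can be written down.

\begin{lemma}\label{base}
There is a saturated $Y\in N_1$ with $Y(\bot)=P$.
\end{lemma}
\begin{proof}
For $y\in L$, define
\[
K_{-1}(y;z_0,\dots,z_d)=y\vee F(z),\qquad K_c(y;z_{>c})=\sigma_cz_c.\,K_{c-1}(y;z_c,z_{>c}).
\]
Each $K_c$ is a closure operator in $y$.
This is clear for $K_{-1}$.
Suppose $K(y;z)$ is a closure operator in $y$, and put $w=\sigma z.K(y;z)$ and $w'=\sigma z.K(w;z)$.
Then $y\le w\le w'$.
If $\sigma=\mu$, then $K(w;w)=K(K(y;w);w)=w$, so $w'\le w$.
If $\sigma=\nu$, then $w'=K(w;w')\le K(K(y;w');w')=K(y;w')$, and again $w'\le w$.

For $x\in E_1=L^C$, define $\bar x$ by downward recursion: $\bar x_c=K_c(x_c;\bar x_{>c})$.
The map $x\mapsto\bar x$ is a closure operator.
If $w=K_c(y;z_{>c})$, repeated unfolding gives $K_b(y;w,\dots,w,z_{>c})=w$ for all $b<c$.
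Hence $\overline{c\cdot x}=c\cdot\bar x$.
Put $Y(x)=\bar x_0$.
Then $Y*x=\bar x$ and $Y(\bot)=K_d(\bot)=P$.
Condition (S1) follows from $\bar x_0=x_0\vee F(\bar x)$, and (S2) from idempotence.

For (S3), let $c$ be good and $x$ be $c$-stable.
Put $v=\overline{x\vee[c\mapsto u]}$ and suppose $u\le v_0$.
The tuple $v$ is $(c-1)$-stable and $v_{>c}=\bar x_{>c}$.
So $x_c\vee u\le v_{c-1}=K_{c-1}(x_c;v_c,\bar x_{>c})$, and therefore
\[
v_c=K_{c-1}(x_c\vee u;v_c,\bar x_{>c})\le K_{c-1}(x_c;v_c,\bar x_{>c}).
\]
As $\sigma_c=\nu$, we obtain $u\le v_c\le\bar x_c=Y(x)$.
\end{proof}

Saturation provides L\"ob's rule for recursion in $N_{k-1}$.
The next lemma derives it for recursion in $N_k$.

\begin{lemma}[Lifting L\"ob's rule]\label{loeb}
Let $1\le k\le n$, let $c$ be good, and let $G\in E_{k+1}$ be saturated and $c$-stable.
If $f\in N_k$ and $f\le\cl(G\vee[c\mapsto f])_0$, then $f\le G_c$.
\end{lemma}
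\begin{proof}
Put $W=c\cdot\cl(G\vee[c\mapsto f])$ and $w=W_c$.
Then $W$ is saturated, $G\le W$ and $f\le w$.
Since $(\top,\dots,\top,G_{c+1},\dots,G_d)$ is saturated, we have $W=(w,\dots,w,G_{c+1},\dots,G_d)$.
For $x\in E_k$, define
\[
x^\flat=(W*x)_c=\lambda y.\,w(c\cdot x\vee\iota y),\qquad x^+=x\vee[c\mapsto x^\flat],\qquad h(x)=G_c(x^+).
\]
From $x\le x^+\le W*x$ and (S2) for $W$ we get $G_c\le h\le w$.
We use two identities:
\begin{align}
(x')^\flat&=x^\flat\quad\text{whenever }x\le x'\le W*x,\label{e-flat}\\
h(x\vee\iota y)&=G_c(x^+\vee\iota y).\label{e-shift}
\end{align}
The first follows from Lemma~\ref{basic}(2).
In the second, $\ge$ holds by monotonicity.
For $\le$, put $x'=x^+\vee\iota y$.
For every $y'\in E_{k-1}$, condition (S1) for $G$ gives
\[
(x\vee\iota y)^\flat(y')=x^\flat(c\cdot y\vee y')\le G_c(c\cdot x'\vee\iota y')=(G*x')_c(y').
\]
Thus $(x\vee\iota y)^+\le G*x'$, and (S2) for $G$ yields \eqref{e-shift}.

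\emph{Claim.} Let $H$ have the component $h$ at all colours below $c$, either $w$ or $h$ at colour $c$, and $G_b$ at each colour $b>c$. Then $H$ is saturated.

We have $G\le H\le W$, so (S1) holds.
At colours above $c$, and at $c$ if $H_c=w$, the conditions are those for $W$.
At any other colour $b$ we have $H_b=h$ and $b\cdot H=H$.

For (S2), we first check that $H*x\le G*x^+$.
Above colour $c$ this is clear.
At $c$ we have $(H*x)_c\le x^\flat\le(G*x^+)_c$.
At a colour $i<c$ we have $(i\cdot x)^+=i\cdot x^+$, so \eqref{e-shift} gives
\[
(H*x)_i(y)=h(i\cdot x\vee\iota y)=G_c(i\cdot x^+\vee\iota y)=(G*x^+)_i(y).
\]
Since $x\le H*x\le W*x$, identity \eqref{e-flat} gives $(H*x)^\flat=x^\flat$.
Hence $(H*x)^+\le G*x^+$, and $h(H*x)\le G_c(G*x^+)\le G_c(x^+)=h(x)$.

For (S3), let $i\le c$ be good, let $x$ be $i$-stable, and suppose $u\le\lambda y.\,h(x\vee[i\mapsto u]\vee\iota y)$.
As $h\le w$, condition (S3) for $W$ gives $u\le\lambda y.\,w(x\vee\iota y)=(W*x)_i$.
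By \eqref{e-flat}, $(x\vee[i\mapsto u])^+=x^+\vee[i\mapsto u]$.
So, by \eqref{e-shift},
\[
u\le\lambda y.\,G_c(x^+\vee[i\mapsto u]\vee\iota y).
\]
If $i=c$, then $u\le x^\flat$ and the term $[i\mapsto u]$ is absorbed by $x^+$.
If $i<c$, then $x^+$ is $i$-stable and (S3) for $G$ removes the term.
Either way, $u\le\lambda y.\,G_c(x^+\vee\iota y)=\lambda y.\,h(x\vee\iota y)$.
This proves the claim.

We apply the claim twice.
The tuple with $H_c=w$ lies above $G\vee[c\mapsto f]$.
Since $c>0$, the hypothesis on $f$ gives $f\le H_0=h$.
It follows that the tuple with $H_c=h$ also lies above $G\vee[c\mapsto f]$, and so $w\le h$.
By \eqref{e-shift}, for every $x$,
\[
x^\flat\le\lambda y.\,h(c\cdot x\vee\iota y)=\lambda y.\,G_c(c\cdot x\vee[c\mapsto x^\flat]\vee\iota y).
\]
This is a recursion in $N_{k-1}$, and (S3) for $G$ gives $x^\flat\le(G*x)_c$.
Therefore $x^+\le G*x$, and $f(x)\le h(x)\le G_c(G*x)\le G_c(x)$.
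\end{proof}

\begin{theorem}\label{tower}
For $1\le k\le n+1$ there is a saturated $Y\in N_k$ with $Y(\bot)\le P$.
\end{theorem}
\begin{proof}
Lemma~\ref{base} is the case $k=1$.
Given such a $Y\in N_k$ with $k\le n$, define $Y'\in N_{k+1}$ by $Y'(g)=\cl(g)_0(\bot)$.
As $\cl(\bot)\le Y$, we have $Y'(\bot)\le P$.
We first show that, for $x\in E_k$,
\begin{equation}\label{e-curry}
Y'(g\vee\iota x)=\cl(g)_0(x).
\end{equation}
Put $Z=\cl(g\vee\iota x)$.
Lemma~\ref{basic}(3) gives $Z\le\cl(g)^x$, which proves $\le$.
Conversely $x\le\pi Z=Z*\bot$, so $\cl(g)_0(x)\le Z_0(Z*\bot)\le Z_0(\bot)$.

Taking $x=\pi g$ in \eqref{e-curry} gives $Y'(g)=\cl(g)_0(\pi g)\ge g_0(\pi g)\vee F(|\pi g|)$.
Since $|\pi g|=|g|$, this is (S1).
By \eqref{e-curry} and Lemma~\ref{basic}(1), $(Y'*g)_c=\cl(c\cdot g)_0\le\cl(g)_c$.
Hence $Y'(Y'*g)\le Y'(\cl(g))=Y'(g)$, which is (S2).

For (S3), let $c$ be good and $g$ be $c$-stable.
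By \eqref{e-curry}, we must show that $f\le\cl(g\vee[c\mapsto f])_0$ implies $f\le\cl(g)_0$.
The tuple $G=c\cdot\cl(g)$ is saturated, $c$-stable and above $g$.
Lemma~\ref{loeb} gives $f\le G_c=\cl(g)_c$.
So $\cl(g\vee[c\mapsto f])=\cl(g)$, and the conclusion follows.
\end{proof}

\section{From Automata to Inductive Proofs}\label{s-automata}

An \emph{automaton} $\A$ over $\Sigma$ has a finite set $Q$ of states and a set $C$ of colours as above.
For each state $q$ and symbol $k$ of rank $m$, it has a family $\delta(q,k)$ of \emph{moves}, which are subsets of $\{1,\dots,m\}\times\{1,\dots,d\}\times Q$.
Acceptance of a tree is defined by a game.
At a node labelled $k$ with state $q$, Eve chooses $M\in\delta(q,k)$ and Adam chooses $(i,c,r)\in M$.
The colour $c$ is seen, and play continues at the $i$th child with state $r$.
A player who cannot move loses, and Eve loses at $\Omega$.
She wins an infinite play if the greatest colour seen infinitely often is good.
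The \emph{dual} $\A^\bot$ has as moves the sets that meet every member of $\delta(q,k)$.
Its good colours are the non-zero colours that are not good in $\A$.

Given an interpretation of $\Sigma$ in a Park structure $D$, define
\[
F(z)_q=\bigvee_{k\in\Sigma}\ \bigvee_{M\in\delta(q,k)}k(z^M_1,\dots,z^M_m),\qquad z^M_i=\bigwedge_{(i,c,r)\in M}(z_c)_r,
\]
and let $P^\A$ be given by \eqref{e-P}.
Suppose that $D_o$ is the lattice of sets of trees and each symbol acts as the tree constructor, lifted to sets.
Then $P^\A_q$ is the set of trees accepted from $q$, by the fixed point characterisation of winning positions in parity games~\cite{AN01}.

\subsection{A finite semantics}

Let $\FF_o$ be the lattice of subsets of $Q$, and $\FF_{A\to B}$ the lattice of monotone maps $\FF_A^C\to\FF_B$.
An environment $\rho$ assigns to each variable of type $A$ a tuple in $\FF_A^C$.
Colours act on environments componentwise.
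The value $\sem t\rho=\sem t_\A\rho$ of a $\Sigma$-term is defined by
\begin{gather*}
\sem x\rho=\rho(x)_0,\qquad
\sem{\lambda x.t}\rho=\bigl(z\mapsto\sem t\rho[x\mapsto z]\bigr),\qquad
\sem{st}\rho=(\sem s\rho)\bigl((\sem t(c\cdot\rho))_{c\in C}\bigr),\\
\sem k\,w_1\cdots w_m=\{q\mid\text{for some }M\in\delta(q,k),\ r\in(w_i)_c\text{ for all }(i,c,r)\in M\}.
\end{gather*}
For a fixed point $\sigma x.t$ of type $A$, put $J_c(z)=\sem t\bigl((c\cdot\rho)[x\mapsto z]\bigr)$ for $z\in\FF_A^C$.
Then $\sem{\sigma x.t}\rho=v_0$, where the tuple $v$ is as follows.
If $\sigma=\mu$, it is the greatest solution of the equations $v_c=J_c(c\cdot v)$.
If $\sigma=\nu$, it is given by the downward recursion
\[
v_c=\sigma_cz_c\cdots\sigma_0z_0.\,J_c(z_0,\dots,z_c,v_{c+1},\dots,v_d).
\]
All values are monotone in $\rho$ and computable.
A larger value will assert a stronger upper bound on the term, which is why $\mu$ is interpreted by a greatest solution.

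\begin{theorem}\label{sound}
Let $t$ be a scheme of order at most $n$, with value $t^D$ under an interpretation of $\Sigma$ in a Park structure $D$.
If $q\in\sem t_\A$, then $t^D\le P^\A_q$.
\end{theorem}

\subsection{Definable invariants}

We prove the theorem by a logical relation.
Take $Y\in N_{n+1}$ from Theorem~\ref{tower}, for the operator $F$ just defined.
A \emph{world} is an $e\in E_{n+1}$ with $Y*e=e$.
The least world above $x$ is $Y*x$, and $c\cdot(Y*x)=Y*(c\cdot x)$.
In particular, $c\cdot e$ is a world if $e$ is.
Every world satisfies $F(|e|)\le Y(e)=e_0(\bot)$.
We write $e\rs j$ for the image of $e$ in $E_j$ under iteration of $\pi$.

\begin{lemma}\label{kripke}
Let $j\le n$, let $u\in N_j$ and let $e$ be a world.
Then $u\le(e\rs(j+1))_0$ iff $u(e'\rs j)\le Y(e')$ for all worlds $e'\ge e$.
\end{lemma}
\begin{proof}
For $y\in E_j$, let $\hat y\in E_{n+1}$ be its image under iteration of $\iota$.
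Since $e=Y*e$, we have $(e\rs(j+1))_0(y)=Y(e\vee\hat y)$.
If $e'\ge e$ and $y=e'\rs j$, then $e\vee\hat y\le e'$, which proves the forward direction.
Conversely, given $y$, take $e'=Y*(e\vee\hat y)$.
Then $y\le e'\rs j$ and $Y(e')=Y(e\vee\hat y)$.
\end{proof}

For $f\in D_A$, $z\in\FF_A$ and a world $e$, define $f\Vdash_ez$ by recursion on $A$.
For a tuple $w\in\FF_A^C$, the notation $f\Vdash_ew$ means that $f\Vdash_{c\cdot e}w_c$ for every $c$.
\begin{itemize}
\item At type $o$, $f\Vdash_ez$ iff $f\le Y(e)_q$ for all $q\in z$.
\item At type $A\to B$, $f\Vdash_ez$ iff, for all worlds $e'\ge e$, all $x\in D_A$ and all $w\in\FF_A^C$, the relation $x\Vdash_{e'}w$ implies $fx\Vdash_{e'}z(w)$.
\end{itemize}
The relation persists to larger worlds, and $f\Vdash_e\bot$ always holds.
For tuples, $f\Vdash_ew$ implies $f\Vdash_{c\cdot e}c\cdot w$.
Although its definition quantifies over worlds and arguments, the relation amounts to a single inequality.

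\begin{lemma}\label{definable}
Let $\operatorname{ord}A\le j\le n$ and $z\in\FF_A$.
There are definable maps $\abs_z\colon D_A\to N_j$ and $\con_z\colon N_j\to D_A$ such that
\[
\abs_z(f)\le u\iff f\le\con_z(u),\qquad\quad f\Vdash_ez\iff\abs_z(f)\le(e\rs(j+1))_0.
\]
\end{lemma}
\begin{proof}
We use induction on $A=A_1\to\dots\to A_m\to o$.
Let $\vec w$ range over the finitely many sequences with $w_i\in\FF_{A_i}^C$.
Using the induction hypothesis for $j-1$, put
\[
\abs_{\vec w}(\vec x)=\Bigl(\bigvee_i\abs_{(w_i)_c}(x_i)\Bigr)_{c\in C}\in E_j,\qquad
\con_{\vec w}(y)=\Bigl(\bigwedge_c\con_{(w_i)_c}(y_c)\Bigr)_{i\le m}.
\]
If $m=0$, these are $\bot$ and the empty sequence.
The two maps are adjoint, and $x_i\Vdash_ew_i$ holds for all $i$ iff $\vec x\le\con_{\vec w}(e\rs j)$.
Define
\[
\abs_z(f)(y)_q=\bigvee_{\vec w\,:\,q\in z\vec w}f(\con_{\vec w}(y)),\qquad
\con_z(u)(\vec x)=\bigwedge_{\vec w}\ \bigwedge_{q\in z\vec w}u(\abs_{\vec w}(\vec x))_q.
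\]
These maps are again adjoint, since $f(\con_{\vec w}(y))\le u(y)_q$ holds for all $y$ iff $f\vec x\le u(\abs_{\vec w}(\vec x))_q$ holds for all $\vec x$.
By persistence, all arguments in the definition of $f\Vdash_ez$ may be supplied at one world $e'\ge e$.
The greatest admissible arguments there are $\con_{\vec w}(e'\rs j)$.
So $f\Vdash_ez$ iff $\abs_z(f)(e'\rs j)\le Y(e')$ for all worlds $e'\ge e$, and Lemma~\ref{kripke} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}]
For an assignment $\theta$ of elements of $D$ to variables, write $\theta\Vdash_e\rho$ if $\theta(x)\Vdash_e\rho(x)$ for every $x$.
We show by induction on $t$ that
\[
\theta\Vdash_e\rho\quad\text{implies}\quad t^D\theta\Vdash_e\sem t\rho.
\]
The theorem is the case $e=Y*\bot$, for which $Y(e)=Y(\bot)\le P^\A$.

Variables are immediate, and abstraction follows from persistence.
Application follows because $\theta\Vdash_{c\cdot e}c\cdot\rho$ for every $c$.
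For a symbol $k$, it suffices by persistence to consider arguments $x_i\Vdash_ew_i$ at one world.
Let $M$ witness $q\in\sem k\vec w$.
For $(i,c,r)\in M$ we have $x_i\le Y(c\cdot e)_r=(|e|_c)_r$.
Hence $k\vec x\le F(|e|)_q\le Y(e)_q$.

For a fixed point $\sigma x.t$, let $\Phi=(\lambda x.t)^D\theta$ and let $J_c$ and $v$ be as in the finite semantics.
The induction hypothesis gives, for all worlds $e'\ge c\cdot e$ and tuples $z$,
\begin{equation}\label{e-ih}
f\Vdash_{e'}z\quad\text{implies}\quad\Phi f\Vdash_{e'}J_c(z).
\end{equation}
We use Lemma~\ref{definable} with $j=n$.

\emph{Case $\mu$.}
Put $f^*=\bigwedge_c\con_{v_c}(e_c)$, so that $f\Vdash_ev$ iff $f\le f^*$.
For each $c$ we have $f^*\Vdash_{c\cdot e}c\cdot v$, and \eqref{e-ih} gives $\Phi f^*\Vdash_{c\cdot e}J_c(c\cdot v)=v_c$.
Thus $\Phi f^*\le f^*$.
By Park induction $\mu\Phi\le f^*$, and so $\mu\Phi\Vdash_ev_0$.

\emph{Case $\nu$.}
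Put $f=\nu\Phi$.
Fix $c$, and define $J^{-1}=J_c$ and $J^i(z_{>i})=\sigma_iz_i.\,J^{i-1}(z_i,z_{>i})$.
We prove the following for $-1\le i\le c$, where stability is no constraint if $i=-1$.
\begin{quote}
$(\ast_i)$ If $e'\ge c\cdot e$ is an $i$-stable world and $f\Vdash_{b\cdot e'}z_b$ for all $b>i$, then $f\Vdash_{e'}J^i(z_{>i})$.
\end{quote}
Statement $(\ast_{-1})$ is \eqref{e-ih}, as $\Phi f=f$.
Assume $(\ast_{i-1})$, and let $e'$ and $z_{>i}$ be as in $(\ast_i)$.

Suppose $i$ is not good.
Then $J^i(z_{>i})$ is reached by iterating $J^{i-1}(-,z_{>i})$ finitely often from $\bot$.
Since $i\cdot e'=e'$, statement $(\ast_{i-1})$ shows in turn that $f$ is related at $e'$ to each iterate.

Suppose $i$ is good.
Put $z_i=J^i(z_{>i})$, $u=\abs_{z_i}(f)$ and $e''=Y*(e'\vee[i\mapsto u])$.
The world $e''$ lies above $e'$ and is $(i-1)$-stable.
As $u\le e''_i$, we have $f\Vdash_{i\cdot e''}z_i$.
So $(\ast_{i-1})$ gives $f\Vdash_{e''}J^{i-1}(z_i,z_{>i})=z_i$.
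In other words,
\[
u\le e''_0=\lambda y.\,Y(e'\vee[i\mapsto u]\vee\iota y).
\]
By (S3), $u\le\lambda y.\,Y(e'\vee\iota y)=e'_0$, which means that $f\Vdash_{e'}z_i$.

Finally, $(\ast_c)$ with $e'=c\cdot e$ gives $f\Vdash_{c\cdot e}v_c$, by downward induction on $c$.
The case $c=0$ is the desired conclusion.
\end{proof}

\subsection{The converse}

When the finite semantics yields no proof, the same theorem yields a strategy for the dual automaton.
We first relate a scheme to its tree.

\begin{lemma}\label{tree}
Let $t$ be a scheme without $\mu$, and interpret $\Sigma$ in the monotone hierarchy $D$ over a complete lattice.
Let $h$ be any map from trees to $D_o$ with $h(k(T_1,\dots,T_m))\le k(hT_1,\dots,hT_m)$ for all $k\in\Sigma$.
Then $h(T(t))\le t^D$.
\end{lemma}
\begin{proof}
Relate a tree $T$ to $x\in D_o$ if $h(T)\le x$.
Extend this to a logical relation between the continuous hierarchy over trees and $D$.
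The symbols respect the relation, so only $\nu$ needs checking.
At every type, the set of elements related to a given $w$ is closed upwards and under arbitrary meets.
Suppose $\varphi$ is related to $\Phi$ and $w=\varphi w$.
Let $x$ be the least element related to $w$.
Then $\Phi x$ is related to $w$, so $x\le\Phi x$.
Hence $x\le\nu\Phi$, and $\nu\Phi$ is related to $w$.
\end{proof}

Assume now that $\Sigma$ contains a nullary $\bot$ and a unary $\varepsilon$.
A scheme is \emph{guarded} if each of its $\nu$-subterms has the form $\nu x.\lambda\vec y.\,\varepsilon s$.
Its $m$th \emph{approximant} is obtained by replacing each subterm $\mu x.s$, from the inside out, with the result of applying $\lambda x.s$ to $\lambda\vec y.\bot$ a total of $m$ times.

\begin{proposition}\label{converse}
Suppose that $t$ is a guarded scheme, $\sem\bot_\A=Q$ and $q\notin\sem t_\A$.
Then $\A^\bot$ accepts $T(t')$ from $q$, for some approximant $t'$ of $t$.
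\end{proposition}
\begin{proof}
Consider a subterm $\mu x.s$.
Put $s^0=\lambda\vec y.\bot$ and $s^{i+1}=(\lambda x.s)s^i$, and let $z^i_c=\sem{s^i}(c\cdot\rho)$.
Then $z^0$ is the greatest tuple, and $z^{i+1}_c=J_c(c\cdot z^i)$.
So $\sem{s^m}\rho=\sem{\mu x.s}\rho$ for all $\rho$, once $m$ exceeds the height of the lattice of tuples.
Hence some approximant $t'$ has $\sem{t'}_\A=\sem t_\A$.
It is guarded and contains no $\mu$.

Complementation on $\FF_o$ extends to an order-reversing involution on every $\FF_A$, by $z^\bot(w)=z(w^\bot)^\bot$.
For subterms $s$ of $t'$ we have $\sem s_{\A^\bot}(\rho^\bot)=(\sem s_\A\rho)^\bot$, by induction on $s$.
For symbols this is the definition of the dual moves.
For fixed points, the involution exchanges $\mu$ and $\nu$, as does the passage to $\A^\bot$ at every colour except $0$.
That colour is immaterial: moves use only non-zero colours, so guardedness makes $J_c(z)$ independent of $z_0$.
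The other cases are immediate.

Thus $q\in\sem{t'}_{\A^\bot}$.
Let $D$ be the hierarchy over sets of trees.
Lemma~\ref{tree} with $h(T)=\{T\}$ and Theorem~\ref{sound} give $T(t')\in(t')^D\subseteq P_q^{\A^\bot}$.
\end{proof}

For a guarded scheme without $\mu$, the last two paragraphs and Theorem~\ref{sound} show that $\sem t_\A$ is exactly the set of states from which $\A$ accepts $T(t)$.
This recovers Ong's theorem in the semantic form of~\cite{GM15,SW15}.

\section{Completeness}\label{s-completeness}

\subsection{The clash-free fragment}

\begin{theorem}[Completeness]\label{completeness}
Let $\alpha$ be a clash-free sentence of order at most $n$ and let $\beta$ be ordinary.
The sequent $\alpha\Rightarrow\beta$ is valid iff it is provable in $\Kmu_n$.
Given the presentation $\alpha=t[\vec\gamma/\vec p]$, it is decidable whether this holds.
\end{theorem}
\begin{proof}
We may assume that the atoms $\vec p$ do not occur in $\beta$ or $\vec\gamma$.
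Guard $t$ by replacing each $\nu x.s$ with $\nu x.\lambda\vec y.\,\varepsilon(s\vec y)$.
This changes $\alpha$ only up to $\beta\eta$-equality and does not raise its order.

The trees of the guarded scheme and its approximants have no clash.
To see this, consider the map on trees that erases $\varepsilon$-nodes and turns $\bot$ into $\Omega$.
It preserves and reflects the presence of a clash.
It is a strict continuous homomorphism, so it sends the tree of a scheme to the value of that scheme with $\varepsilon$ read as the identity and $\bot$ as $\Omega$.
This value is unchanged by guarding and can only become less defined on passing to an approximant.

\emph{The automaton.}
Let $V$ and $\Act$ contain all atoms and actions in use.
Apply Theorem~\ref{jw} to
\[
\gamma:=\beta^\bot\wedge\nu y.\Bigl(\bigwedge_i(\lnot p_i\vee\gamma_i)\wedge\bigwedge_{a\in\Act}[a]y\Bigr).
\]
We define an automaton $\Sat$ with states $Q$ which, in state $q$, tries to satisfy its input together with $\psi_q$.
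Its good colours are $1$ and the non-zero even colours.
Call $(i,\pr(r),r)$ an \emph{$a$-triple} for $q$ if $r\in\bigcup\Delta_a(q)$.
The moves from $q$ are as follows.
\begin{itemize}
\item At $\bot$ there is no move. At an atom $p$ there is the move $\emptyset$ if $p\in\val(q)$, and otherwise none.
\item At $\varepsilon$ the move is $\{(1,1,q)\}$, and at $\wedge$ it is $\{(1,1,q),(2,1,q)\}$. At $\vee$ the moves are $\{(1,1,q)\}$ and $\{(2,1,q)\}$.
\item At $\di a$ a move consists of a single $a$-triple.
\item At $\nabla_a(x_1,\dots,x_m;x_{m+1})$ a move is a set of $a$-triples that mentions every direction $i\le m$ and some state from every $R\in\Delta_a(q)$.
\end{itemize}
Let $\A=\Sat^\bot$.
Then $\sem\bot_\A=Q$.
The moves of $\A^\bot$ are the supersets of moves of $\Sat$, so these two automata accept the same trees.
We show that $\alpha\Rightarrow\beta$ is provable if $I\subseteq\sem t_\A$ and invalid otherwise.
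With soundness, this proves the theorem.

\emph{A proof.}
We first check that, in any Kripke model, the operator $F$ of $\A$ satisfies
\begin{equation}\label{e-step}
F(z)_q\subseteq(z_1)_q\cup\lnot\Psi(\lnot z)_q,
\end{equation}
where $\lnot$ is complementation.
Suppose not.
Then for some $k$ and some move $M$ of $\A$, a point $w$ lies in $k(z^M_1,z^M_2,\dots)$ and in $\Psi(\lnot z)_q$, but not in $(z_1)_q$.
We find a move of $\Sat$ disjoint from $M$, which is a contradiction.

The symbol $k$ cannot be $\bot$.
If it is an atom, then it belongs to $\val(q)$, and $\emptyset$ is a move.
If it is $\varepsilon$, $\vee$ or $\wedge$, it suffices to note that $w\in z^M_i$ implies $(i,1,q)\notin M$.
If it is an $a$-diamond or $a$-cover, let $M'$ consist of the $a$-triples $(i,\pr(r),r)$ such that some $a$-successor of $w$ lies in $z^M_i\setminus(z_{\pr(r)})_r$.
Then $M'$ is disjoint from $M$.
The two assumptions on $w$ show that $M'$ contains a move in the case of a diamond, and is a move in the case of a cover.
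This proves \eqref{e-step}.

Take the nested fixed points of both sides of \eqref{e-step}.
In $\A$ we have $\sigma_1=\mu$, which eliminates the term $z_1$, and $\sigma_c$ is dual to $\tau_c$ for $c\ge2$.
Hence $P^\A_q$ is disjoint from $\psi_q$.

Now interpret the alphabet in the term model of $\Kmu_n$, reading $p_i$ as $\gamma_i$.
Each $P^\A_q$ is then represented by an ordinary formula.
In a Kripke model where each $p_i$ is given the value of $\gamma_i$, the formula $\gamma$ is equivalent to $\beta^\bot$.
By the preceding paragraph, $\bigwedge_{q\in I}P^\A_q\Rightarrow\beta$ is therefore valid, and it is provable by Theorem~\ref{wal}.
If $I\subseteq\sem t_\A$, Theorem~\ref{sound} gives $\Kmu_n\vdash\alpha\Rightarrow P^\A_q$ for each $q\in I$.
A cut yields $\Kmu_n\vdash\alpha\Rightarrow\beta$.

\emph{A countermodel.}
Suppose instead that $q_0\in I\setminus\sem t_\A$.
By Proposition~\ref{converse}, Eve has a winning strategy for $\Sat$ on $T(t')$ from $q_0$, for some approximant $t'$.
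Take the tree of finite plays that follow this strategy, each ending at a node of $T(t')$ with a state.
Cut the edges that leave modal nodes.
The resulting components are points of our model.
All plays in a component $w$ end in the same state $q$, and we give $w$ the valuation $\val(q)$.
Each edge cut at an $a$-diamond or $a$-cover becomes an $a$-edge between components.

Two plays in one component that end at modal nodes diverge at a $\wedge$-node, and their end nodes are exposed at its two children.
As there is no clash, one of two cases holds for each component $w$ and each $a\in\Act$.
\begin{enumerate}
\item One play in $w$ ends at an $a$-cover, and no other ends at an $a$-cover or $a$-diamond.
\item No play in $w$ ends at an $a$-cover.
\end{enumerate}
In the second case we give $w$ further $a$-successors.
For each $R\in\Delta_a(q)$, choose $r\in R$ and attach a disjoint rooted model of $\psi_r$ with actions in $\Act$.

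The root component satisfies $\psi_{q_0}$.
Indeed, let Eve label each successor by its state, and use a winning strategy on entering an attached model.
The labelling is legal, by the definition of the cover moves in the first case and by construction in the second.
An infinite play through components corresponds to a play of $\Sat$ with the same priorities, interspersed with the colour $1$.
She therefore wins it.
So $\gamma$ holds at the root.
It follows that $\beta$ fails there and that $p_i$ implies $\gamma_i$ at every point.

For a tree $T$, let $h(T)$ be the set of components containing a play that ends at a node with subtree $T$.
The definition of the moves gives $h(k(T_1,\dots,T_m))\subseteq k(hT_1,\dots,hT_m)$.
For a cover we use that, in the first case above, all $a$-successors come from that cover.
By Lemma~\ref{tree}, the root satisfies $t'$.
By monotonicity it satisfies $t$, and then $t[\vec\gamma/\vec p]$.
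Thus $\alpha\Rightarrow\beta$ is invalid.
\end{proof}

Exchanging $\bot$ with $\top$, $\vee$ with $\wedge$, $\di a$ with $[a]$, $\mu$ with $\nu$, and the two sides of a sequent, preserves both validity and provability.
Call the images of existential sentences under this exchange \emph{universal}.

\begin{corollary}
Every valid universal sentence of order at most $n$ is provable in $\Kmu_n$.
Every unsatisfiable existential or disjunctive sentence of order at most $n$ is refutable in $\Kmu_n$.
\end{corollary}

Let $t$ be a recursion scheme of order at most $n$ whose tree has no undefined leaf.
View $T(t)$ as a Kripke model, with an atom for each symbol and with actions $1,\dots,r$ leading to the children, where $r$ is the greatest rank.
Let $\alpha_t$ be the disjunctive sentence obtained from $t$ by reading each symbol $k$ of rank $m$ as
\[
\lambda x_1\cdots x_m.\ \chi_{\{k\}}\wedge\bigwedge_{i\le m}\nabla_i\{x_i\}\wedge\bigwedge_{m<i\le r}[i]\bot.
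\]

\begin{corollary}
An ordinary formula $\beta$ in this vocabulary holds at the root of $T(t)$ iff $\Kmu_n\vdash\alpha_t\Rightarrow\beta$.
\end{corollary}
\begin{proof}
The root satisfies $\alpha_t$, by Lemma~\ref{tree} with $h(T)$ the set of nodes whose subtree is $T$.
Unfolding and $\beta$-reduction assign to each node $u$, labelled $k$, a scheme $t_u$ that converts to $k(t_{u1},\dots,t_{um})$.
In any model, relating $u$ to the points that satisfy $\alpha_{t_u}$ is therefore a bisimulation.
So $\alpha_t\Rightarrow\beta$ is valid iff $\beta$ holds at the root of $T(t)$, and Theorem~\ref{completeness} applies.
\end{proof}

\subsection{Maximality of the disjunctive fragment}

A \emph{connective} is an ordinary formula $\kappa(x_1,\dots,x_m)$ that is positive in $\vec x$.
It is \emph{disjunctive} if it is equivalent to a formula built from $\vec x$ by fixed points of type $o$ and basic connectives, where the fixed formulas $\gamma$ contain neither $\vec x$ nor the variables of those fixed points.
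The \emph{$\kappa$-sentences} are defined like the disjunctive sentences, with $\kappa$ admitted as a further basic connective.

\begin{theorem}[Dichotomy]\label{maximal}
Let $\kappa$ be a connective.
If $\kappa$ is disjunctive, then Theorem~\ref{completeness} holds for all $\kappa$-sentences $\alpha$.
Otherwise, the unsatisfiable $\kappa$-sentences of order $1$ are not recursively enumerable.
\end{theorem}
\begin{proof}
In the first case, Theorem~\ref{wal} allows $\kappa$ to be replaced provably by its disjunctive equivalent.
Suppose, then, that $\kappa$ is not disjunctive.
Apply Theorem~\ref{jw} to $\kappa$, counting $\vec x$ among the atoms.
Call a valuation of $\vec x$ \emph{sparse} if its sets are pairwise disjoint and no non-empty $\Act$-path both starts and ends in their union.

\emph{A disjunctive lower bound.}
Let $\Psi'(z)_q$ be $\Psi(z)_q$ with the literals over $\vec x$ deleted.
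Let $\gamma_q$ be $\Psi'(z)_q$ with each $(z_c)_r$ replaced by $\psi_r[\bot/\vec x]$.
Put
\[
\Psi^\circ(z)_q=
\begin{cases}
\Psi'(z)_q&\text{if $\val(q)$ contains none of $\vec x$,}\\
\gamma_q\wedge x_i&\text{if $\val(q)$ contains $x_i$ and no other $x_j$,}\\
\bot&\text{otherwise.}
\end{cases}
\]
Define $\psi^\circ$ from $\Psi^\circ$ as in Theorem~\ref{jw}, and put $\kappa^\circ=\bigvee_{q\in I}\psi^\circ_q$.
This connective is disjunctive.

Under a sparse valuation, $\kappa$ implies $\kappa^\circ$.
Eve follows her strategy for $\kappa$ until she reaches a point satisfying some $x_i$.
All of $\vec x$ are false beyond that point, so $\gamma_q\wedge x_i$ holds there for the current state $q$.

Under every valuation, $\kappa^\circ$ implies $\kappa$.
By bisimulation invariance we may work in a tree where every successor has infinitely many copies.
There a winning strategy for $\kappa^\circ$ can be chosen to give each node at most one state.
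Shrink $x_i$ to the set of nodes at which a play stops in a clause $\gamma_q\wedge x_i$.
No node below such a node has a state, so it satisfies $\psi_q$ under the new valuation.
Every other node with a state $q$ now has the valuation $\val(q)$.
The strategy thus witnesses $\kappa$ under the new valuation, and positivity gives $\kappa$ under the old one.

As $\kappa$ is not disjunctive, it follows that $\kappa(\vec p)\wedge\kappa^\circ(\vec p)^\bot$ has a model $\mathcal M$, for fresh atoms $\vec p$.
We may assume that all its edges have actions in $\Act$.

\emph{The reduction.}
We reduce from disjointness of two context-free languages, which is not recursively enumerable.
Encoding grammars by fixed points of order $1$ goes back to M\"uller-Olm~\cite{MO99}.
Take a fresh action $b$ and, over fresh atoms, pairwise incompatible satisfiable Boolean formulas $\ell_s$ for the letters $s$ and for an end marker $\#$.
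Read a grammar $\mathcal G$ as a system of least fixed point equations of type $o\to o$.
A letter $s$ is $\lambda x.\,\ell_s\wedge[b]x$, concatenation is composition, and alternatives are disjunctions.
With $X$ the solution for the start symbol, put
\[
\eta_{\mathcal G}=(\nu y.\di by)\wedge X\ell_\#.
\]
For each non-terminal, consider the operator sending $U$ to the set of points all of whose infinite $b$-paths spell a word of its language and then enter $U$.
These operators form a prefixed point of the system.
So $\eta_{\mathcal G}$ implies that an infinite $b$-path exists and that every such path begins with a word of $L(\mathcal G)\#$.
Conversely, for $v\in L(\mathcal G)$, the single path spelling $v\#\#\cdots$ satisfies $\eta_{\mathcal G}$.
Hence $\eta_{\mathcal G}\wedge\eta_{\mathcal H}$ is satisfiable iff $L(\mathcal G)$ and $L(\mathcal H)$ meet.

Take fresh actions $b_0,\dots,b_m$.
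For $0\le i\le m$ put
\[
\theta_i=\nabla_{b_i}\{\eta_{\mathcal G}\}\wedge\bigwedge_{j\ne i}\nabla_{b_j}\{\eta_{\mathcal H}\},
\]
and for $1\le i\le m$ put
\[
\alpha_i=p_i\wedge\theta_i\wedge\bigwedge_{a\in\Act}[a]\,\nu y.\Bigl(\theta_0\wedge\bigwedge_{a'\in\Act}[a']y\Bigr).
\]
The $\alpha_i$ are disjunctive, because the covers conjoined in them have distinct actions.
So
\[
\xi=\kappa^\circ(\vec p)^\bot\wedge\kappa(\alpha_1,\dots,\alpha_m)
\]
is a $\kappa$-sentence of order $1$.

If the two languages are disjoint, then $\theta_0,\dots,\theta_m$ are pairwise incompatible, and $\vec\alpha$ defines a sparse valuation in every model.
Then $\kappa(\vec\alpha)$ implies $\kappa^\circ(\vec\alpha)$ and hence $\kappa^\circ(\vec p)$, so $\xi$ is unsatisfiable.
If the languages meet, add to $\mathcal M$ a disjoint model of $\eta_{\mathcal G}\wedge\eta_{\mathcal H}$, with a $b_j$-edge to its root from every point of $\mathcal M$, for each $j$.
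On $\mathcal M$, each $\alpha_i$ now agrees with $p_i$.
Since $\kappa$ and $\kappa^\circ$ use only actions in $\Act$, the sentence $\xi$ is satisfied.
Thus $\xi$ is unsatisfiable iff the two languages are disjoint.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Abr90} S.~Abramsky. Abstract interpretation, logical relations and Kan extensions. \emph{Journal of Logic and Computation} 1(1), 1990.
\bibitem{ALM25} B.~Afshari, G.E.~Leigh and G.~Men\'endez Turata. Demystifying $\mu$. \emph{Fundamenta Informaticae} 194(2), 2025. arXiv:2401.01096.
\bibitem{AN01} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. North-Holland, 2001.
\bibitem{Hyb26} \emph{Completeness of Kozen's axiomatisation of the hybrid $\mu$-calculus}. Preprint, arXiv:2612.32246, 2026.
\bibitem{ESV18} S.~Enqvist, F.~Seifan and Y.~Venema. Completeness for the modal $\mu$-calculus: separating the combinatorics from the dynamics. \emph{Theoretical Computer Science} 727, 2018.
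\bibitem{ESV19} S.~Enqvist, F.~Seifan and Y.~Venema. Completeness for $\mu$-calculi: a coalgebraic approach. \emph{Annals of Pure and Applied Logic} 170(5), 2019.
\bibitem{GM15} C.~Grellois and P.-A.~Melli\`es. Finitary semantics of linear logic and higher-order model-checking. In \emph{MFCS}, 2015.
\bibitem{JW95} D.~Janin and I.~Walukiewicz. Automata for the modal $\mu$-calculus and related results. In \emph{MFCS}, 1995.
\bibitem{KO09} N.~Kobayashi and C.-H.L.~Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. In \emph{LICS}, 2009.
\bibitem{KTK21} M.~Kori, T.~Tsukada and N.~Kobayashi. A cyclic proof system for $\mathrm{HFL}_{\mathbb N}$. In \emph{CSL}, 2021. arXiv:2010.14891.
\bibitem{Koz83} D.~Kozen. Results on the propositional $\mu$-calculus. \emph{Theoretical Computer Science} 27(3), 1983.
\bibitem{MO99} M.~M\"uller-Olm. A modal fixpoint logic with chop. In \emph{STACS}, 1999.
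\bibitem{Nak00} H.~Nakano. A modality for recursion. In \emph{LICS}, 2000.
\bibitem{Ong06} C.-H.L.~Ong. On model-checking trees generated by higher-order recursion schemes. In \emph{LICS}, 2006.
\bibitem{SW15} S.~Salvati and I.~Walukiewicz. A model for behavioural properties of higher-order programs. In \emph{CSL}, 2015.
\bibitem{Tam26} K.~Tamura. Tableau consequence under positive contexts: a reconstruction of Walukiewicz's completeness proof. Preprint, arXiv:2611.30009, 2026.
\bibitem{VV04} M.~Viswanathan and R.~Viswanathan. A higher order modal fixed point logic. In \emph{CONCUR}, 2004.
\bibitem{Wal00} I.~Walukiewicz. Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus. \emph{Information and Computation} 157, 2000.
\end{thebibliography}

\end{document}
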